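\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\newpt}{\par\vspace{3mm}\refstepcounter{subsection}{\bf \thesubsection.} }
\newcommand{\tpoint}[1]{\newpt{\em #1. ---} }
\newcommand{\epoint}[1]{\newpt{\em #1.} }
\newcommand{\bpoint}[1]{\newpt{\bf #1.} }
\newcommand{\bpf}{\par\noindent{\em Proof. }}
\newcommand{\epf}{\qed\par\vspace{6pt}}

\newcommand{\proj}{\mathbb P}
\newcommand{\eff}{\mathbb F}
\newcommand{\com}{\mathbb C}
\newcommand{\oh}{\mathcal O}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BBB}{\mathcal B}
\newcommand{\CCC}{\mathcal C}
\newcommand{\DDD}{\mathcal D}
\newcommand{\EEE}{\mathcal E}
\newcommand{\HHH}{\mathcal H}
\newcommand{\UUU}{\mathcal U}
\newcommand{\XXX}{\mathcal X}
\newcommand{\ZZZ}{\mathcal Z}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
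\newcommand{\Br}{\operatorname{Br}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cj}[2]{{}^{#1}{#2}}

\begin{document}
\pagestyle{plain}
\title{Discriminants of elliptic fibrations, and branched covers of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vakil showed that the twelve singular fibers of a rational elliptic fibration lie over the branch points of one distinguished triple cover of the line, and of $120+135$ distinguished quadruple covers. We find all coincidences of this kind, for simply branched covers of any degree and elliptic fibrations over the line with any number of nodal fibers. More generally, we work over the space of squarefree binary forms $f^3+g^2$ of degree $6k\geq 12$. Over this space the Hurwitz space of degree $d$ covers has three components if $d=3$, four if $d=4$, and one if $d\geq 5$.

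We also find the joint monodromy group of all these covers. It is obtained from the group for unrestricted branch points by fixing one triple cover and one theta-characteristic on it. There are two further results: (i) in every genus and every degree $d\geq 5$, the monodromy group of the classical Hurwitz space is alternating or symmetric; (ii) the 24 singular fibers of a general elliptic K3 surface do not lie over the branch points of a canonical pencil of genus 5.
\end{abstract}
\maketitle
\tableofcontents

{\parskip=8pt

\section{Introduction}

The main theorem of \cite{v} identifies the space of rational elliptic fibrations with a space of triple covers of $\proj^1$, and shows that two spaces of quadruple covers are \'etale over it, of degrees 120 and 135. One would like to know whether other families of covers belong on this list, and the last section of \cite{v} asks what happens for other elliptic fibrations. We answer both questions for simply branched covers and for fibrations over $\proj^1$ with nodal fibers. The statements are in Section \ref{defs}, and earlier work is described in Section \ref{earlier}.

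\epoint{Outline of the paper}
Section \ref{geom} constructs the distinguished triple and quadruple covers. The remainder of the paper shows that there is nothing else to construct. Section \ref{braids} recalls a group of braids, found by L\"onne, that is realized by families of discriminants. Section \ref{five} is the heart of the argument: this group is transitive, then primitive, then at least alternating on covers of each degree $d\geq 5$. Section \ref{small} treats degrees 3 and 4. Section \ref{proofs} assembles the proofs and gives the application to canonical pencils. Section \ref{further} lists what is left open.

\section{Definitions and Results}
\label{defs}

The ground field is $\com$. Moduli spaces are coarse and subvarieties are reduced. The base line is fixed, so we do not divide by $PGL(2)$. Unless we say otherwise, $k\geq 2$ and $N=6k$. The setting of \cite{v} is $k=2$, and we keep its letters.

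\bpoint{Cubes plus squares, and elliptic fibrations}
Let $\UUU\subset\Sym^N\proj^1$ be the space of $N$ distinct points. Let $\BBB$ be the space of pairs $(f,g)$ of binary forms of degrees $2k$ and $3k$ with $f^3+g^2$ squarefree, modulo $(f,g)\sim(\lambda^2f,\lambda^3g)$. It is smooth and irreducible of dimension $5k+1$. Let $\ZZZ$ be its image in $\UUU$.

For even $k$, let $\AAA$ be the space of elliptic fibrations over $\proj^1$, with a section, whose singular fibers are $N$ irreducible nodal curves. Weierstrass models give $\AAA\cong\BBB$. The surfaces are rational for $k=2$ and K3 for $k=4$.

\bpoint{Hurwitz spaces}
\label{hur}
For $3\leq d\leq N/2+1$, let $\HHH_d$ be the space of connected degree $d$ covers of $\proj^1$ simply branched at $N$ points. (For larger $d$ there are none.) It is finite \'etale over $\UUU$. Our object of study is
$$\XXX_d=\HHH_d\times_\UUU\BBB .$$

Recillas' construction \cite{r} identifies $\HHH_4$ with the space of pairs $(C,\eta)$, where $C\in\HHH_3$ and $\eta$ is a line bundle of order 2 on $C$. Given a quadruple cover $Q$, the sheets of $C$ are the three ways of splitting the sheets of $Q$ into two pairs, and the six pairs form the double cover $S\to C$ defined by $\eta$. Conversely, the sheets of $Q$ are the eight ways of lifting the three sheets of $C$ to $S$, modulo the involution of $S$. In particular there is a finite \'etale map $\HHH_4\to\HHH_3$ of degree $2^{N-4}-1$.

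\bpoint{The distinguished covers}
Let $\EEE\subset\HHH_3$ be the closed locus of covers $\pi:C\to\proj^1$ for which $\theta=\pi^*\oh(k-1)$ is a theta-characteristic.

Let $\CCC$ (resp.\ $\DDD$) be the locus in $\HHH_4$ of covers that embed over $\proj^1$ in a Hirzebruch surface $\eff_m$ with $m$ odd (resp.\ even). For $m=1$ these are plane curves of degree $k+2$ projected from a point of multiplicity $k-2$. For $m=0$ they are curves of bidegree $(4,k)$. When $k=2$ only these two values of $m$ occur, and we get the canonical pencils and the hyperelliptic covers of \cite{v}.

\tpoint{Theorem}
\label{comp}
{\em Let $k\geq2$, and let $\epsilon\in\{0,1\}$ be the parity of $k$.
\begin{enumerate}
\item[(a)] $\BBB\cong\EEE$ over $\UUU$. The loci $\CCC$ and $\DDD$ are irreducible and finite \'etale over $\BBB$, of degrees
$$2^{6k-5}-2^{3k-3}-\epsilon\qquad\text{and}\qquad 2^{6k-5}+2^{3k-3}-(1-\epsilon).$$
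\item[(b)] $\XXX_3$ has exactly three irreducible components: $\EEE$, and two others of degrees $(3^{N-3}-3)/2$ and $3^{N-3}$ over $\BBB$.
\item[(c)] $\XXX_4$ has exactly four: $\CCC$, $\DDD$, and the preimages of the last two components in (b).
\item[(d)] $\XXX_d$ is irreducible for $5\leq d\leq 3k+1$.
\end{enumerate}}

For $k=2$, part (a) is the main theorem of \cite{v}. For K3 surfaces the numbers 120 and 135 become 523776 and 524799.

The map $\BBB\to\ZZZ$ is birational (\cite{v} Section 6), so the theorem lists every irreducible closed family of simply branched covers of degree at least 3 whose branch divisors sweep out $\ZZZ$. For twelve points there are exactly ten. Their degrees over $\ZZZ$ are $1$, $9840$, $19683$ for $d=3$ and $120$, $135$, $2509200$, $5019165$ for $d=4$, and there is one family for each of $d=5,6,7$.

\bpoint{Monodromy}
\label{mondef}
Irreducibility does not rule out distinguished pairs of covers, or correspondences between covers of different degrees. The next theorem accounts for all of these.

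Fix a point of $\BBB$, and let $\Om_d$ be the fiber of $\XXX_d$ over it. For $c\in\Om_3$, write $C_c$ for the curve and $H_c=H^1(C_c,\eff_2)$, a symplectic space of dimension $N-4$. Then $\Om_4$ is the disjoint union of the sets $H_c\setminus\{0\}$. Let $e\in\Om_3$ be the point given by $\BBB\cong\EEE$. By \cite{mu},
$$q(\eta)=h^0(\theta\otimes\eta)+h^0(\theta)\pmod 2$$
is a quadratic form on $H_e$ refining the intersection form, and it is locally constant in families. Let $M\subset\prod_{d\geq3}\Sym(\Om_d)$ be the image of $\pi_1(\UUU)$, and let $M_\BBB\subset M$ be the image of $\pi_1(\BBB)$.

\tpoint{Theorem}
\label{mon}
{\em $M_\BBB$ is the subgroup of all elements of $M$ that fix $e$ and preserve $q$. Moreover:
\begin{enumerate}
\item[(a)] it acts on $\Om_3\cong\proj^{N-3}(\eff_3)$ as the stabilizer of a point in $PSp_{N-2}(\eff_3)$;
\item[(b)] the kernel of this action acts on $\Om_4$ as $O(q)\times\prod_{c\neq e}Sp(H_c)$;
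\item[(c)] the kernel of the action on $\Om_4$ contains $\prod_{d\geq5}\Alt(\Om_d)$.
\end{enumerate}}

To prove (c) we must in particular prove it for $M$. That part of the argument does not need $N$ to be divisible by 6.

\tpoint{Theorem}
\label{full}
{\em Let $d\geq5$, and let $N\geq 2d-2$ be any even integer. The monodromy group of $\HHH_d\to\UUU$ is the alternating or the symmetric group of the fiber.}

Theorems \ref{mon} and \ref{full} use a theorem of Guest and Spiga that depends on the classification of finite simple groups. Theorem \ref{comp} and Corollary \ref{canon} do not.

\bpoint{Canonical pencils}
A cover $p:X\to\proj^1$ in $\HHH_{2k}$ has genus $k+1$. Call it a {\em canonical pencil} if $p^*\oh(1)\cong K_X$. These form a closed locus of dimension $3k+2(k-1)+3=\dim\ZZZ$. For $k=2$ its image in $\UUU$ is $\ZZZ$. The comparison for $k=4$ is raised in \cite{v} Section 8.

\tpoint{Corollary}
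\label{canon}
{\em If $k\geq3$, a general point of $\ZZZ$ is not the branch divisor of a canonical pencil.}

\section{Relating the distinguished covers via Recillas' construction}
\label{geom}

The constructions of this section are essentially known (see \ref{descent}). We give proofs in the form that we need.

\tpoint{Proposition}
\label{BE}
{\em $\BBB\cong\EEE$ over $\UUU$. Moreover $h^0(\theta)=k$ for every cover in $\EEE$.}

\bpf
Given $(f,g)$, let $C$ be the curve $\xi^3+3f\xi+2g=0$ in the total space of $\oh(k)$. The discriminant $-108(f^3+g^2)$ is squarefree, so $C$ is smooth and simply branched. We have
\begin{equation}
\label{split}
\pi_*\oh_C=\oh\oplus\oh(-k)\,\xi\oplus\oh(-2k)\,\xi^2 ,
\end{equation}
so $C$ is connected and $h^0(\theta)=k$. Adjunction gives $K_C=\pi^*\oh(2k-2)$.

Conversely, let $C\in\EEE$, and write the trace zero part of $\pi_*\oh_C$ as $\oh(-a)\oplus\oh(-b)$, with $0<a\leq b$ and $a+b=3k$. Relative duality gives $(\pi_*\oh_C)^\vee\cong(\pi_*\oh_C)(2k)$, so $b=2k$ and $a=k$. Thus $\pi^*\oh(k)$ has a nonzero section $\xi$ of trace zero, unique up to a scalar. Its characteristic polynomial defines $(f,g)$. As 3 is prime, $\xi$ generates the function field, so $1,\xi,\xi^2$ give an injection from the right side of (\ref{split}) to the left. The degrees agree, so this is an isomorphism, and $f^3+g^2$ is the branch divisor. Since the splitting type is constant on the reduced space $\EEE$, the section $\xi$ can be chosen locally in families, and the inverse is a morphism.
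\epf

\tpoint{Proposition}
\label{CD}
{\em Let $p:Q\to\proj^1$ in $\HHH_4$ correspond to $(C,\eta)$. Then $Q$ embeds over $\proj^1$ in some $\eff_m$ if and only if $C\in\EEE$. In that case $m=h^0(\theta\otimes\eta)$, and $m<k$.}

\bpf
The permutation representation of $S_4$ on the six pairs is the sum of that on the three splittings and the standard representation. Applying this to the Galois closure of $Q$ gives $p_*\oh_Q\cong\oh\oplus\pi_*\eta$.

Suppose $Q\subset\eff_m$. Then $Q$ is given by a binary quartic with coefficients $a_0,\dots,a_4$, where $\deg a_i=n+(i-2)m$ for some $n$. The discriminant has degree $6n$ and is the branch divisor, so $n=k$. The resolvent cubic has the form $\xi^3+3f\xi+2g$, where $f$ and $g$ are multiples of the two basic invariants of the quartic and so have degrees $2k$ and $3k$. It has the same discriminant, and its roots are indexed by the three splittings. Hence $C\in\EEE$. The bundle $p_*\oh_Q/\oh$ is the first direct image of $\oh_{\eff_m}(-Q)$, which is a twist of $\Sym^2(\oh\oplus\oh(m))$. It has degree $-3k$, so
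$$\pi_*\eta\cong\oh(m-k)\oplus\oh(-k)\oplus\oh(-m-k).$$
Thus $h^0(\theta\otimes\eta)=m$, and $m<k$ because $h^0(\eta)=0$.

Now suppose $C\in\EEE$. Fix $\eta^2\cong\oh_C$, and for a local section $s$ of $\pi_*\eta$ write $s^2=q_0(s)+q_1(s)\xi+q_2(s)\xi^2$. On any algebra $\com[\xi]/(\xi^3+\cdots)$, the coefficient of $\xi^2$ in a product is a perfect pairing. So $q_2$ is nondegenerate in every fiber, and the surface $q_2=0$ in the bundle of lines in $\pi_*\eta$ is a Hirzebruch surface. Let $Q'$ be the curve $q_1=q_2=0$ on it, where $s^2$ is a scalar. Away from the branch points, a fiber of $Q'$ consists of the four points $[\pm1:\pm1:\pm1]$, which are the sheets of $Q$ as described in \ref{hur}. Near a branch point $t=0$, write $s=(u+v\sqrt t,\,w)$. The equations become $uv=0$ and $u^2+tv^2=w^2$, so $Q'$ is smooth and finite over $\proj^1$ there too. Hence $Q'\cong Q$.
\epf

\section{Braids realized by cubes plus squares}
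\label{braids}

\bpoint{Chords}
Let $p_1,\dots,p_m$ be the $m$th roots of unity in cyclic order. Join them by straight segments to a base point on the unit circle between $p_m$ and $p_1$. A simply branched cover is then described by a tuple $\tau=(\tau_1,\dots,\tau_m)$ of transpositions. The braid group $\Br_m$ acts on such tuples on the left, by
$$\si_i(\dots,\tau_i,\tau_{i+1},\dots)=(\dots,\tau_i\tau_{i+1}\tau_i,\ \tau_i,\dots).$$
For $m=N$, the set $\Om_d$ consists of the tuples that generate $S_d$ and have product 1, modulo conjugation, and $M$ is the image of $\Br_N$.

Write $\cj ab=aba^{-1}$. For $i<j$ put
$$\si_{ij}=\si_{ji}=\cj{\si_{j-1}\cdots\si_{i+1}}{\si_i},\qquad
\si^*_{ij}=\cj{\si_{j-1}^{-1}\cdots\si_{i+1}^{-1}}{\si_i}.$$
The first is the half twist on the chord $p_ip_j$. The second is the half twist on the {\em outer arc} from $p_i$ to $p_j$, which runs just outside the circle past $p_{i+1},\dots,p_{j-1}$. We use three standard properties.
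\begin{enumerate}
\item[(B1)] For $I=\{i_1<\dots<i_r\}$, the rule $\si_{st}\mapsto\si_{i_si_t}$ embeds $\Br_r$ in $\Br_m$. This subgroup acts on the subtuple $\tau_I$ by the formula above, and leaves the entries before $i_1$ and after $i_r$ unchanged. If one of its elements fixes $\tau_I$, then it fixes $\tau$. (Slide the entries indexed by $I$ together without changing them, to reduce to the case of an interval.)
\item[(B2)] The {\em rotation} $\delta=\si_{m-1}\cdots\si_1$ satisfies $\cj{\delta}{\si_{ij}}=\si_{i-1,j-1}$, with indices modulo $m$. Up to conjugation it shifts tuples cyclically.
\item[(B3)] $\cj{\si_{jl}}{\si_{ij}}=\si_{il}$ if $i,j,l$ are in cyclic order.
\end{enumerate}

\bpoint{L\"onne's group}
For even $m\geq4$, let
$$\Ga_m=\big\langle\ \si_{ij}\ \ (j-i\text{ even}),\quad\si_{ij}^3\ \ (j-i\text{ odd})\ \big\rangle\subset\Br_m .$$
By (B3), the $\si_{ij}$ with $j-i$ odd are all conjugate under $\Ga_m$. Let $\La_m$ be the normal closure of $\si_1^3$ in $\Ga_m$. The rotation normalizes both $\Ga_m$ and $\La_m$. Write $\Ga=\Ga_N$ and $\La=\La_N$.

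We record some consequences of the braid relations. Put $\gamma=\si_2^{-1}\si_1$ and $\rho=\cj{\si_2^{-3}}{\si_{13}}=\cj{\si_2^{-2}}{\si_1}$, so $\rho\in\Ga_m$. Then
\begin{equation}
\label{id1}
\cj{\gamma}{\si_1}=\si^*_{13}=\cj{\rho^{-1}}{\si_2},\qquad\cj{\gamma}{\si_2}=\rho,\qquad\cj{\gamma}{\si_3}=\si_{24}.
\end{equation}
(For the second equality, $\rho\gamma=\gamma\si_2$ conjugates $\si_1$ to $\si_2$.) For $m\geq6$ we also have
\begin{equation}
\label{id2}
\si^*_{14}=\cj{\si_{24}^{-1}}{\rho},\qquad
\si^*_{16}=\cj{(\si^*_{36})^{-1}}{\si^*_{13}},\qquad
\cj{\si_5^{-1}}{\si^*_{16}}=\cj{\si_5^{-3}\si_{46}^{-1}}{\si^*_{14}} .
\end{equation}
The first holds because $\si_{24}^{-1}\si_2^{-2}=\si_3^{-1}\si_2^{-1}\si_3^{-1}$. The second is the mirror image of (B3). The third holds because $\si_5^{-3}\si_{46}^{-1}=\si_5^{-2}\si_4^{-1}\si_5^{-1}$. These identities remain true when all indices are shifted. In particular $\si^*_{36}\in\Ga_m$, and so
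\begin{equation}
\label{extra}
(\si^*_{i,i+2})^3,\quad(\si^*_{16})^3,\quad\cj{\si_5^{-1}}{\si^*_{16}}\ \in\ \Ga_m .
\end{equation}

Take $(f,g)=(-1,t^{3k})$, in an affine coordinate $t$, as the base point of $\BBB$. Its branch points are the $N$th roots of unity.

\tpoint{Proposition (L\"onne \cite{l1,l2})}
\label{lonne}
{\em Every element of $\Ga$ is the braid of a loop in $\BBB$.}

\bpf
We recall L\"onne's loops. Put $n=3k$. Keep $f=-1$, so that $f^3+g^2=(g-1)(g+1)$, and let $g=t^n+\lambda$ with $\lambda$ increasing from 0 to almost 1. The roots of $g-1$ move radially towards the origin, and the other roots move radially outwards. Now $g-1$ can be moved through arbitrary monic polynomials with small distinct roots, while the roots of $g+1$ barely move. This gives the half twists on all chords joining points of one parity. Letting $\lambda$ approach $-1$ gives the other parity.

Next take $(f,g)=(\lambda-1,\ t^n-\lambda\sqrt{-1})$. The roots satisfy $t^n=\lambda\sqrt{-1}\pm(1-\lambda)^{3/2}$. As $\lambda$ goes from 0 to 1 they come together in adjacent pairs, one pair at each root $a$ of $t^n=\sqrt{-1}$. For $\lambda$ close to 1, replace $f$ by $(\lambda-1)(1-\mu t)$, where $\mu$ makes a loop from 0 around exactly one of the points $1/a$. The two roots near $a$ differ by approximately $2(-f(a))^{3/2}/g'(a)$. So one pair makes three half turns and the others make none. This gives one $\si_i^3$, and (B3) gives the remaining generators.
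\epf

\section{Covers of degree at least five}
\label{five}

In this section $d\geq5$, and $N\geq2d-2$ is any even integer. We use the following theorem of Kluitmann \cite{k}, which is due to Clebsch when the product is trivial: {\em the $m$-tuples of transpositions that generate a symmetric group and have a given product form a single $\Br_m$-orbit.}

\tpoint{Lemma}
\label{pent}
{\em Let $F=\langle\si_1^3,\si_2,\si_3\rangle\subset\Br_4$, and let $F_0$ be the normal closure of $\si_1^3$ in $F$. Then $F_0$ is transitive on the factorizations of a 5-cycle $\zeta$ into four transpositions.}

\bpf
Put the letters at the vertices of a pentagon, in the order given by $\zeta$. If $\tau_1$ is a side, then $\tau_1\zeta$ is a 4-cycle, with 16 factorizations into three transpositions. If $\tau_1$ is a diagonal, then $\tau_1\zeta$ has cycle type $(3,2)$, with 9 factorizations. In each case they form one orbit of $\langle\si_2,\si_3\rangle$. So $\zeta$ has 125 factorizations in all.

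Any two chords of the pentagon that neither meet nor cross occur as $(\tau_1,\tau_2)$, and then $\si_1^3$ exchanges them. This relation joins the five sides in a cycle, and joins each diagonal to a side. Hence $F$ is transitive, and the number of $F_0$-orbits divides 125. Since $F=F_0\langle\si_2,\si_3\rangle$, the group $\langle\si_2,\si_3\rangle$ permutes the $F_0$-orbits transitively. They therefore form a quotient of an orbit of size 16, so their number also divides 16.
\epf

\tpoint{Proposition}
\label{trans}
{\em Let $m$ be even, and let $\tau$ be an $m$-tuple of transpositions generating $S_d$. Then $\La_m\tau=\Br_m\tau$. In particular $\La$ is transitive on $\Om_d$.}

\bpf
By rotation, it suffices to show that $\si_1\tau\in\La_m\tau$ for every such $\tau$. If $\tau_1$ and $\tau_2$ commute, then $\si_1\tau=\si_1^3\tau$. Otherwise they move three letters, and some $\tau_j$ joins one of these to a fourth letter.

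We may replace $\tau$ by its image under any element of $\Ga_m$ that commutes with $\si_1$. If $j>3$ is odd, then $\si_{3j}^{-1}$ puts $\tau_j$ in position 3. If $j<m$ is even, then $\si_{jm}$ puts it in position $m$. Neither changes $\tau_1$ or $\tau_2$. So we may assume that $j=3$ or $j=m$.

Some $\tau_l$ joins one of our four letters to a fifth. Let $I=\{1,2,j,l\}$. The entries of $\tau_I$ form a tree on five letters, so their product is a 5-cycle. Three elements of $I$ are cyclically consecutive. Hence either three of the four have the same parity, or the parities alternate. Identify $\Br_4$ with the subgroup given by (B1). In the first case $\La_m$ contains a conjugate of $F_0$ by a power of the rotation of $\Br_4$. In the second it contains $\cj{\gamma}{F_0}$, by (\ref{id1}). By Lemma \ref{pent}, some $\kappa\in\La_m\cap\Br_4$ has $\kappa\tau_I=\si_1\tau_I$. By (B1), $\kappa\tau=\si_1\tau$.
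\epf

\epoint{Cycles of a half twist}
\label{cycles}
The cycle of $\si_{ij}$ through a point $\tau\in\Om_d$ has length 1, 2 or 3, according as $\tau_i$ and $\tau_j$ are equal, disjoint, or noncommuting. It is enough to check this for $\si_1$. On tuples it is clear. If $\tau_1\neq\tau_2$, then each of $\tau_1,\tau_2$ joins two letters in one cycle of $\tau_3\cdots\tau_N$. So $\tau_3,\dots,\tau_N$ already generate $S_d$, and passing to conjugacy classes does not shorten the cycle. Lengths 2 and 3 both occur, as one sees from tuples in which each entry is repeated twice in a row.

We will use one such tuple in particular. Call the letters $0,\dots,d-1$. A {\em doubled star} is a tuple with
$$\tau_{2r-1}=\tau_{2r}=(0\ x_r),\qquad\{x_1,\dots,x_{N/2}\}=\{1,\dots,d-1\}.$$
Note also that four or more pairwise noncommuting transpositions must have a common letter.

\tpoint{Lemma}
\label{sep}
{\em For any two distinct points of $\Om_d$, some $\Ga$-conjugate of $\si_1^3$ fixes one and moves the other.}

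\bpf
Write $\tau\equiv\tau'$ if no such conjugate exists. This is an equivalence relation, invariant under $\Ga$ and under rotation. By \ref{cycles}, it implies that

$(*)$ \ for $j-i$ odd, $\tau_i$ and $\tau_j$ are disjoint if and only if $\tau'_i$ and $\tau'_j$ are.

Suppose $\tau\equiv\tau'$. By Proposition \ref{trans} we may assume that $\tau$ is a doubled star.

{\em Step 1. If $j-i$ is even and $\tau_i\neq\tau_j$, then $\tau'_i$ and $\tau'_j$ do not commute.} Otherwise $\si_{ij}^2$ fixes $\tau'$, so $\si_{ij}^2\tau\equiv\tau$. Choose a position $l$ of the other parity with $\tau_l\neq\tau_i,\tau_j$. After rotating, and exchanging the names $i$ and $j$ if necessary, $i<j<l$. Let the entries of $\tau$ there be $(0\,x)$, $(0\,y)$, $(0\,z)$. The entries of $\si_{ij}^2\tau$ in positions $j$ and $l$ are $(x\,y)$ and $(0\,z)$. These are disjoint, contradicting $(*)$.

{\em Step 2.} For each $x\neq0$ choose an odd position where $\tau$ has the entry $(0\,x)$. The entries of $\tau'$ in these $d-1\geq4$ positions are pairwise noncommuting. After conjugating $\tau'$, they agree with those of $\tau$. If $i$ is any odd position and $\tau_i=(0\,x)$, then $\tau'_i$ commutes with none of the $d-2\geq3$ transpositions $(0\,y)$ with $y\neq x$. So $\tau'_i=\tau_i$ for all odd $i$. The same argument gives $\phi\in S_d$ with $\tau'_i=\phi\tau_i\phi^{-1}$ for all even $i$. By $(*)$, no odd entry of $\tau'$ is disjoint from an even entry, so $\phi(0)=0$.

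{\em Step 3.} Let $x\neq0$. Rotate by an even amount so that $\tau$ begins with $(0\,x),(0\,x),(0\,y)$, where $y\neq x$. In both $\tau$ and $\tau'$, the braid $\si_{13}$ conjugates the second entry by $w=(0\,x)(0\,y)$, and leaves the entries after the third unchanged. We have $w(0)=y$ and $w(x)=0$. So the second entries of $\si_{13}\tau$ and $\si_{13}\tau'$ are $(y\ 0)$ and $(y\ \ w\phi(x))$. There are at least two letters $z\notin\{0,x,y\}$, and each $(0\,z)$ occurs in an odd position after the third. By $(*)$, the transposition $(y\ \ w\phi(x))$ meets all of these. Hence $w\phi(x)=0$, that is, $\phi(x)=x$.

Thus $\phi=1$ and $\tau'=\tau$.
\epf

\tpoint{Proposition}
\label{prim}
{\em $\Ga$ is primitive on $\Om_d$.}

\bpf
Let $s=\si_{N-1}^3$. The points moved by $s$ are those whose last two entries are disjoint. Two such points can be represented by tuples with the same last two entries. Their first $N-2$ entries have the same product, and generate $S_d$ by \ref{cycles}. By Kluitmann's theorem and Proposition \ref{trans}, the tuples are related by an element of $\Ga_{N-2}$. So the centralizer of $s$ in $\Ga$ is transitive on the points moved by $s$.

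Take a $\Ga$-invariant partition of $\Om_d$ with a block containing two distinct points. By Lemma \ref{sep}, after translating we may assume that $s$ fixes one of them and moves the other. Then $s$ preserves this block. By the previous paragraph, $s$ preserves the block of every point that it moves, so it preserves every block. The same is then true of its normal closure $\La$. As $\La$ is transitive, there is only one block.
\epf

Guest and Spiga \cite{gs}, completing work of Giudici, Praeger and Spiga, proved the following. {\em Let $G$ be a primitive group on a finite set $\Om$, containing an element that has no cycle of length equal to its order. Then there are $n\geq5$, $r\geq1$ and $1\leq l\leq n/2$ such that $\Om=\Delta^r$, where $\Delta$ is the set of $l$-subsets of an $n$-set, and $A_n^r\leq G\leq S_n\wr S_r$ in the product action.}

\tpoint{Proposition}
\label{alt}
{\em The image of $\Ga$ in $\Sym(\Om_d)$ contains $\Alt(\Om_d)$. The $\Ga$-sets $\Om_d$ for different $d\geq5$ are not isomorphic.}

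\bpf
Let $G$ be the image, and let $h\in G$ be the image of any $\si_{ij}$ with $j-i$ even. By \ref{cycles}, $h$ has order 6 and no 6-cycle. Equivalently, $h^2$ and $h^3$ are nontrivial and every point is fixed by one of them. So the theorem just quoted applies, and we must show that $r=l=1$.

Suppose $r\geq2$. A {\em line} in $\Delta^r$ is obtained by fixing all coordinates but one; $G$ maps lines to lines. An element outside $S_n^r$ moves some coordinate direction, and so fixes at most one point on each line in that direction. If $h^2$ or $h^3$ were such an element, the other would fix all but at most one point of each of these lines. It would then preserve each of them and be trivial. Hence $h\in S_n^r$. It follows that $h^2$ moves, and so $h^3$ fixes, at least $3|\Delta|^{r-1}$ points. The remaining generators of $\Ga$ are cubes of half twists, and have as many fixed points as $h^3$. An element outside $S_n^r$ has at most $|\Delta|^{r-1}$. So $G\subset S_n^r$, contradicting primitivity.

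Suppose $r=1$ and $l\geq2$, and regard $h$ as an element of $S_n$. Choose $a$ moved by $h^3$. In a 3-cycle of $h^2$, choose $b$ with $b\neq h^3a$ and $h^2b\neq a$. Since $2\leq l\leq n-2$, some $l$-subset contains $a$ and $b$ and avoids $h^3a$ and $h^2b$. It is moved by both $h^2$ and $h^3$, a contradiction.

Finally, suppose that $\Om_d\cong\Om_{d'}$ with $d>d'\geq5$. By \ref{cycles}, the image of a doubled star has $d-1$ pairwise noncommuting entries. These require $d$ letters, which is impossible.
\epf

This proves Theorem \ref{full}.

\section{Triple and quadruple covers}
\label{small}

We return to $N=6k\geq12$. In a symplectic space, $T_u$ denotes the transvection $c\mapsto c+\ip cu u$.

\bpoint{Triple covers}
Write the transpositions of $S_3$ as the maps $z\mapsto c_i-z$ of $\eff_3$. Then $\Om_3=(V\setminus\{0\})/\pm1$, where
$$V=\Big\{c\in\eff_3^N:\ \sum(-1)^ic_i=0\Big\}\Big/\text{constant vectors}.$$
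Let $u_i$ be the vector with entries 1 in positions $i$ and $i+1$, and 0 elsewhere. Then $u_1,\dots,u_{N-2}$ is a basis of $V$, the rule $\ip c{u_i}=c_i-c_{i+1}$ defines a symplectic form, and $\si_i$ acts as $T_{u_i}$. So the half twist on any arc acts as some $T_u$; we call $\pm u$ the {\em vector} of the arc or of the half twist. The two transpositions of $C_c$ at the ends of the arc, compared along it, are equal exactly when $\ip cu=0$. Cubes of half twists act trivially on $V$.

The cover $e$ is $\xi^3-3\xi+2t^{3k}=0$. Along the radii from $t=0$ to the branch points, the root $0$ meets the roots $\sqrt3$ and $-\sqrt3$ alternately. Hence $e=(0,1,0,1,\dots)$ and $\ip e{u_i}=(-1)^i$. By (B1), $\Ga$ fixes this vector.

\tpoint{Proposition}
\label{three}
{\em The image of $\Ga$ in $Sp(V)$ is the stabilizer of the vector $e$. The orbits of $\Ga$ on $\Om_3$ are $\{e\}$, the other points of $e^\perp$, and the points outside $e^\perp$.}

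\bpf
Let $\Sigma$ be the set of $v$ such that $T_v$ is in the image. Then $\Sigma=-\Sigma$, and if $v,w\in\Sigma$ and $\ip vw\neq0$, then $v\pm w\in\Sigma$. The vector of $\si_{i,i+2}$ is $v_i=u_i+u_{i+1}$, so $v_i\in\Sigma$. We have $\ip{v_i}{v_{i+1}}=2$, and $v_1,\dots,v_{N-3}$ is a basis of $e^\perp$.

Let $V_j$ be the span of $v_1,\dots,v_j$. We show by induction that $V_j\setminus\rad V_j\subset\Sigma$ for $2\leq j\leq N-3$. The case $j=2$ is clear. Put $v=v_{j+1}$ and let $w\in V_{j+1}\setminus\rad V_{j+1}$. If $w\notin V_j$, we may assume that $w=v+u$ with $u\in V_j$. Choose $u'\in V_j$ with
$$\ip v{u'}\neq0,\qquad\ip{v+u'}w\neq0,\qquad u'\notin\rad V_j,\qquad u-u'\notin\rad V_j .$$
This is possible because the conditions exclude proportions at most $\frac13,\frac13,\frac19,\frac19$ of $V_j$. Then $v+u'$ and $u-u'$ lie in $\Sigma$ and are not orthogonal, so $w\in\Sigma$. If $w\in\rad V_j$, then $\ip vw\neq0$ and $v+w\in\Sigma$ by the case just treated, so again $w\in\Sigma$. This completes the induction.

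Thus $\Sigma$ contains $e^\perp\setminus\eff_3e$. Write $e^\perp=V'\oplus\eff_3e$. The stabilizer of $e$ is the semidirect product of $Sp(V')$ and a Heisenberg group with abelianization $V'$. For $v\in V'\setminus\{0\}$, the $T_v$ generate $Sp(V')$, and the $T_{v+e}T_v^{-1}$ generate the abelianization of the Heisenberg group, hence the whole of it. The orbits are given by Witt's theorem.
\epf

\bpoint{Quadruple covers}
\label{quad}
A braid that fixes $c\in\Om_3$ lifts uniquely to $C_c$, since this cover has no automorphisms. Recillas' construction is topological, so the resulting action on $H_c$ is the action on the part of $\Om_4$ above $c$. We identify $H_c$ with $H_1(C_c,\eff_2)$. Let $\si$ be the half twist on an arc with vector $u$.
\begin{enumerate}
\item[(i)] If $\ip cu\neq0$, then $\si^3$ acts trivially on $H_c$. Indeed, in any quadruple cover above $c$, the two transpositions at the ends of the arc do not commute.
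\item[(ii)] If $\ip cu=0$, then the preimage of the arc contains a closed curve, and $\si$ lifts to the Dehn twist on it. So $\si$ and $\si^3$ both act on $H_c$ as the transvection in this curve. It is nontrivial if $c\neq\pm u$. (For $\si=\si_1$, the entries $c_3,\dots,c_N$ are then not all equal, so the curve does not separate.)
\end{enumerate}
In particular, $\La$ acts trivially on $\Om_3$ and on $H_e$.

\tpoint{Proposition}
\label{orth}
{\em The braids $\si_{i,i+2}^3$ generate $O(q)$ on $H_e$.}

\bpf
Let $w_i$ be the class of the closed curve over the chord $p_ip_{i+2}$, for $1\leq i\leq N-4$. Over the open unit disk the cover is trivial, and the sheets can be numbered so that $w_i$ lies in sheets 1 and 2 for odd $i$, and in sheets 2 and 3 for even $i$. So $\ip{w_i}{w_j}=1$ if $|i-j|$ is 1 or 2, and $\ip{w_i}{w_j}=0$ otherwise.

Suppose $\sum z_iw_i=0$, and put $z_{-1}=z_0=z_{N-3}=z_{N-2}=0$. Pairing with $w_j$ gives $z_{j-2}+z_{j-1}+z_{j+1}+z_{j+2}=0$. Since $1+X+X^3+X^4$ divides $1+X^6$, the sequence $z_{-1},\dots,z_{N-2}$ has period 6. Then $z_3=z_4=z_5=z_6=0$, so $z=0$. Hence the $w_i$ form a basis. A nonzero subspace invariant under all $T_{w_i}$ contains some $w_i$, and therefore all of them. So the group they generate is irreducible.

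By McLaughlin \cite{mc}, an irreducible subgroup of $Sp_{2n}(\eff_2)$ generated by transvections is the symplectic group, an orthogonal group, or one of $S_{2n+1}$, $S_{2n+2}$ in its natural representation. Here $2n=N-4\geq8$, so in the last two cases the transvections are the transpositions. Now $w_1$, $w_4$ and $w_2+w_3=T_{w_2}w_3$ are mutually orthogonal, and none is orthogonal to $w_2$. A transposition cannot meet three mutually disjoint transpositions, so the symmetric groups are excluded. Our group preserves $q$ by Proposition \ref{lonne}. An irreducible group preserves at most one quadratic form refining the symplectic form, so our group is $O(q)$.
\epf

\tpoint{Proposition}
\label{symp}
{\em If $c\neq e$, the stabilizer of $c$ in $\Ga$ maps onto $Sp(H_c)$.}

\bpf
By Proposition \ref{three} we may take $c$ to be the vector of the chord $\alpha=p_1p_j$, with $j=6$ or $j=5$. Indeed $\si_{16}$ and $\si_{15}$ are $\Ga$-conjugate to $\si_1$ and $\si_{13}$, whose vectors $u_1$ and $v_1$ represent the two orbits.

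Let $P'$ be the set of the $N-2$ branch points not on $\alpha$, and let $Y$ be the double cover of $\proj^1$ branched at $P'$. As one sees from $u_1=(1,1,0,\dots,0)$, the curve $C_c$ is obtained by gluing a copy of $\proj^1$ crosswise to $Y$ along one lift of $\alpha$. So $H_c=H_1(Y,\eff_2)$. This is the space of even subsets of $P'$ modulo complementation, with the form $|A\cap A'|$ modulo 2.

The half twist on an arc disjoint from $\alpha$ acts on $H_c$ by exchanging its two endpoints. The chords $p_ip_{i+1}$ disjoint from $\alpha$, together with the outer arc from $p_{j-1}$ to $p_{j+1}$, connect $P'$. By (\ref{extra}), the cubes of their half twists lie in $\Ga$. So the image of the stabilizer contains all permutations of $P'$.

Next, there is an arc $\beta$ with the same ends as $\alpha$, such that $\alpha\cup\beta$ is a simple closed curve around exactly four points of $P'$, and the cube of the half twist on $\beta$ lies in $\Ga$. For $j=6$, take the outer arc from $p_1$ to $p_6$. For $j=5$, apply $\si_5^{-1}$ to this pair of arcs. In both cases the last condition is given by (\ref{extra}). The preimage of $\beta$ contains a closed curve made of one lift to $Y$ and one to the extra sheet. This curve is homologous to a lift of $\alpha\cup\beta$ to $Y$, so its class is the set of four enclosed points.

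Hence the image contains the transvection in every four-element set $A'$. If $A$ is even and $2\leq|A|\leq N-6$, choose $A'$ meeting $A$ in one point. Then $T_{A'}A$ has $|A|+2$ elements. So the image is transitive on $H_c\setminus\{0\}$. It therefore contains every transvection.
\epf

\section{Proofs of the main results}
\label{proofs}

The group $M_\BBB$ fixes $e$ and preserves $q$ by \ref{mondef}. It contains the image of $\Ga$ by Proposition \ref{lonne}.

\epoint{Proof of Theorem \ref{comp}}
By Propositions \ref{BE} and \ref{CD}, the preimage of $\EEE\cong\BBB$ in $\HHH_4$ is the disjoint union of $\CCC$ and $\DDD$, according as $\theta\otimes\eta$ is odd or even. Parity is locally constant, so both are finite \'etale over $\BBB$. A curve of genus $3k-2$ has $2^{6k-5}-2^{3k-3}$ odd and $2^{6k-5}+2^{3k-3}$ even theta-characteristics. We must omit $\theta$ itself, which has the parity of $k$. This gives the degrees in (a).

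The components of $\XXX_d$ correspond to the orbits of $M_\BBB$ on $\Om_d$. Part (b) follows from Proposition \ref{three}, and (d) from Proposition \ref{trans}. By Proposition \ref{orth} and Witt's theorem, there are two orbits on $H_e\setminus\{0\}$, so $\CCC$ and $\DDD$ are irreducible. The rest of (c) follows from Proposition \ref{symp}.
\epf

\epoint{Proof of Theorem \ref{mon}}
Let $\La'$ be the commutator subgroup of $\La$. We claim that the map
\begin{equation}
\label{prod}
\La'\longrightarrow\prod_{c\neq e}Sp(H_c)\times\prod_{d\geq5}\Alt(\Om_d)
\end{equation}
is surjective. All the factors are nonabelian simple groups. (Doubling the edges of edge-labelled trees shows that $|\Om_d|\geq d^{d-3}\geq25$.) By the standard lemma of P. Hall, it suffices to show that $\La'$ surjects onto each factor, with pairwise distinct kernels.

Let $c,c',e$ be distinct points of $\Om_3$. The $\eff_3$-space $c^\perp$ is not the union of two hyperplanes and a line. So there is $u\neq\pm c$ that is orthogonal to $c$ but not to $c'$ or $e$. By Proposition \ref{three}, $u$ is the vector of a $\Ga$-conjugate $\si$ of $\si_1$. By \ref{quad}, $\si^3\in\La$ acts nontrivially on $H_c$ and trivially on $H_{c'}$. The image of $\La$ in $Sp(H_c)$ is thus nontrivial, and it is normal by Proposition \ref{symp}. So $\La$ and $\La'$ surject onto $Sp(H_c)$. A suitable commutator of $\si^3$ with an element of $\La$ shows that the kernels for $c$ and $c'$ differ.

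Similarly, $\La'$ surjects onto $\Alt(\Om_d)$ by Propositions \ref{trans} and \ref{alt}. If the kernels for $d$ and $d'$ agreed, we would have an isomorphism $\Alt(\Om_d)\cong\Alt(\Om_{d'})$ compatible with conjugation by $\Ga$. It would be induced by a unique bijection $\Om_d\to\Om_{d'}$, which would then be $\Ga$-equivariant. By Proposition \ref{alt} this forces $d=d'$. Finally, $Sp_{N-4}(\eff_2)$ is not an alternating group. This proves the claim.

Now let $b\in\Br_N$ fix $e\in\Om_3$ and preserve $q$. We multiply $b$ by elements of $\Ga$ until it acts trivially on every $\Om_d$. By Proposition \ref{three}, we can make it trivial on $\Om_3$. By Proposition \ref{orth}, we can then make it trivial on $H_e$ using cubes of half twists, which do not affect $\Om_3$. Multiplying by $\si_1^3$ if necessary, we can also make it a word of even length in the $\si_i^{\pm1}$, so that it is an even permutation of each $\Om_d$. It now acts as an element of the right side of (\ref{prod}), and the claim finishes the argument.

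This proves the first assertion. Part (a) is Proposition \ref{three}. Parts (b) and (c) follow from the claim and Proposition \ref{orth}.
\epf

\epoint{Proof of Corollary \ref{canon}}
Canonical pencils form a closed subset of $\XXX_{2k}$, which is irreducible and finite over $\BBB$. So it suffices to find one cover in $\HHH_{2k}$, with branch divisor in $\ZZZ$, that is not a canonical pencil.

The closure of $\ZZZ$ in $\Sym^N\proj^1$ contains a divisor $D$ with one double point $a$ and $N-2$ simple points. For example, take $(g-1)(g+1)$, where $g-1$ is a general polynomial of degree $3k$ with a double root. Let $X_1$ be a cover of degree 3 and genus 2, branched at 8 of the simple points. Let $X_2$ be a cover of degree $2k-3$ and genus $k-1$, branched at the other $6k-10$; it exists because $k\geq3$. Join them at one point above $a$ to form a nodal cover $X$.

Let $L$ be the pullback of $\oh(1)$. On each $X_i$ it is generated by global sections and has degree greater than $\deg K_{X_i}$. Hence $H^1(X,L)=0$. Now move the simple branch points, and replace the node by $w^2=(t-a')(t-a'')$. This gives a flat analytic family of covers over a neighborhood of $D$, whose fibers over $\UUU$ lie in $\HHH_{2k}$. By semicontinuity, nearby fibers have $H^1(L)=0$, so they are not canonical pencils. Some of them lie over $\ZZZ$.
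\epf

\section{Earlier results}
\label{earlier}

\epoint{Vakil}
For $k=2$, Theorem \ref{comp}(a) and the orthogonal monodromy group on $H_e$ are in \cite{v}, where they come from the $E_8$ lattice. That paper also traces the subject back to Zeuthen, Zariski and Coble. As far as we know, Theorem \ref{comp}(b)--(d) and the determination of $M_\BBB$ are new even for $k=2$.

\epoint{Wood, van Geemen, Landesman, Wajnryb}
\label{descent}
Proposition \ref{CD} is a form of the dictionary between binary quartics and 2-descent. Wood \cite{wo} shows that binary quartic forms parametrize quartic rings with a monogenic cubic resolvent. Van Geemen \cite{vg} applies Recillas' construction to the 2-torsion curve of an elliptic K3 surface. Orthogonal monodromy groups as in Proposition \ref{orth} are familiar from plane curve singularities \cite{wa}, and from Selmer spaces of elliptic surfaces \cite{la}. So we claim little novelty for Theorem \ref{comp}(a) by itself.

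\epoint{L\"onne and Jackson}
The group $\Ga$ is due to L\"onne \cite{l1,l2}, and the conjugation in (\ref{id1}) appears in \cite{l2}. The index of $\Ga_4$ in $\Br_4$ is 27 (\cite{l2}, \cite{j}). Lemma \ref{pent} was suggested by the fact that 27 is prime to 125. Jackson \cite{j} proves that the braid monodromy group of an elliptic fibration over the sphere has infinite index. Theorem \ref{mon} shows how little of this is seen by simply branched covers.

\epoint{Cohen, Eisenbud--Elkies--Harris--Speiser, Roberts--Venkatesh}
The monodromy group of $\HHH_d\to\UUU$ was computed by Cohen \cite{co} for $d=3$, and by Eisenbud, Elkies, Harris and Speiser \cite{eehs} for $d=4$. Section \ref{small} uses their descriptions of the fibers. For fixed $d\geq5$ and sufficiently large $N$, Theorem \ref{full} follows from the work of Roberts and Venkatesh \cite{rv}. We do not know of an earlier proof that covers every genus.

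\section{Further questions}
\label{further}

\epoint{The sign}
For $d\geq5$ we have shown that $M$ and $M_\BBB$ induce the same group on $\Om_d$, but we have not decided whether it is alternating or symmetric. By \ref{cycles}, it is alternating exactly when there is an even number of covers with $N-2$ given simple branch points and one further given branch point of type $(2,2,1,\dots,1)$. Is this number always even?

\epoint{Other covers and other bases}
Our arguments use transpositions, the projective line, and the complex topology. What replaces Theorem \ref{mon} for covers with other local monodromy, for base curves of positive genus, or in positive characteristic?

}

\begin{thebibliography}{EEHS}

\bibitem[C]{co} D. B. Cohen, {\em The Hurwitz monodromy group}, J. Algebra {\bf 32} (1974), 501--517.

\bibitem[EEHS]{eehs} D. Eisenbud, N. Elkies, J. Harris and R. Speiser, {\em On the Hurwitz scheme and its monodromy}, Compositio Math. {\bf 77} (1991), 95--117.

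\bibitem[vG]{vg} B. van Geemen, {\em Some remarks on Brauer groups of K3 surfaces}, Adv. Math. {\bf 197} (2005), 222--247.

\bibitem[GS]{gs} S. Guest and P. Spiga, {\em Finite primitive groups and regular orbits of group elements}, Trans. Amer. Math. Soc. {\bf 369} (2017), 997--1024.

\bibitem[J]{j} F. Jackson, {\em How large is the braid monodromy of low-genus Lefschetz fibrations?}, arXiv:2510.04389.

\bibitem[K]{k} P. Kluitmann, {\em Hurwitz action and finite quotients of braid groups}, in Braids (Santa Cruz, 1986), Contemp. Math. {\bf 78} (1988), 299--325.

\bibitem[La]{la} A. Landesman, {\em The geometric average size of Selmer groups over function fields}, Algebra Number Theory {\bf 15} (2021), 673--709.

\bibitem[L1]{l1} M. L\"onne, {\em On bifurcation braid monodromy of elliptic fibrations}, Topology {\bf 45} (2006); arXiv:math/0410295.

\bibitem[L2]{l2} M. L\"onne, {\em Hurwitz stabilisers of some short redundant Artin systems for the braid group $\Br_3$}, J. Group Theory {\bf 13} (2010); arXiv:math/0406154.

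\bibitem[Mc]{mc} J. McLaughlin, {\em Some subgroups of $SL_n(\eff_2)$}, Illinois J. Math. {\bf 13} (1969), 108--115.

\bibitem[Mu]{mu} D. Mumford, {\em Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 4} (1971), 181--192.

\bibitem[R]{r} S. Recillas, {\em Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana (2) {\bf 19} (1974), 9--13.

\bibitem[RV]{rv} D. P. Roberts and A. Venkatesh, {\em Hurwitz monodromy and full number fields}, Algebra Number Theory {\bf 9} (2015), 511--545.

\bibitem[V]{v} R. Vakil, {\em Twelve points on the projective line, branched covers, and rational elliptic fibrations}, Math. Ann. {\bf 320} (2001), 33--54; arXiv:math/9910077. Section numbers refer to the arXiv version.

\bibitem[Wa]{wa} B. Wajnryb, {\em On the monodromy group of plane curve singularities}, Math. Ann. {\bf 246} (1980), 141--154.

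\bibitem[Wo]{wo} M. M. Wood, {\em Quartic rings associated to binary quartic forms}, Int. Math. Res. Not. (2012), 1300--1320.

\end{thebibliography}

\end{document}
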